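# On certifying neural network predictions of localized waves in the generalized nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thulasidharan et al. trained two variants of the physics-informed neural network on solitons, rogue waves and breathers of the fifth-order generalized nonlinear Schrödinger (NLS) equation, and measured the errors at selected parameter values. We introduce a variant whose accuracy is guaranteed by its loss. If a network matches the boundary derivatives of a solution below the order of the equation, its $L^2$ error is at most an explicit constant times the sum of the initial error and the integrated residual. The constant depends only on the width of the window times the mass of the network. It does not depend on the order of the equation, the dispersion coefficients, the propagation distance or any derivative of the network. The result holds for every smooth solution of every equation of the focusing NLS hierarchy, including modulationally unstable ones. We also treat penalized boundary data, give a derivative-free two-sided error estimator, and show that the constant must grow exponentially in its one parameter. The original loss admits no such bound.

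## I. Introduction

The focusing NLS equation belongs to an infinite integrable hierarchy [1,2]. Adding the next three members with free coefficients gives the generalized NLS equation, which contains the Hirota, Lakshmanan–Porsezian–Daniel (LPD) and fifth-order equations [3].

Its solitons, rogue waves and breathers are known in closed form [3], which makes them natural tests for numerical solvers. The last two lie on a modulationally unstable background and are unstable already for the basic NLS equation [4,5]. A small defect in the equation can therefore be amplified exponentially, and a small training loss need not mean an accurate prediction.

Physics-informed neural networks (PINNs) [6] have been studied for such equations along two lines.

**Numerical prediction.** Thulasidharan, Sinthuja, Vishnu Priya and Senthilvelan [7] used a theory-guided network (TgNN) and a strongly constrained one (SCTgNN), with the higher-order coefficients as inputs. They report mean square errors (MSEs) between about $10^{-6}$ and $10^{-3}$, obtained by comparison with exact solutions. Later experiments on the generalized fifth-order equation include parameter estimation [8]. Pu and Chen [9] build Lax pairs into the loss.

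**Error bounds.** Bai, Koley, Mishra and Molinaro [10] treat the KdV–Kawahara equation on an interval. Their constant is exponential in the final time multiplied by the $C^1$ norm of the network, and boundary errors enter through a square root. Alejo et al. [11] treat second-order NLS equations on the line for $H^1$ data, with constants depending on $H^1$ and Strichartz bounds for the network. Freire, Muñoz and Valenzuela [12] treat generalized KdV equations on the line. Hillebrecht and Unger [13] obtain certificates from semigroup bounds.

We know of no published bound for the fourth- or fifth-order equation, or for rogue waves. A direct energy estimate fails for the fifth-order equation because its nonlinear terms contain three derivatives.

In this work we avoid energy estimates for the equation altogether. Let $\psi$ be a solution of an equation of order $n$ on $|t|\le L$. Let $\varphi$ be a network that has the same $t$-derivatives of orders $0,\dots,n-1$ at $t=\pm L$. Write $f[\varphi]$ for its residual and $\|\cdot\|$ for the norm of $L^2(-L,L)$. We prove that

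$$
\sup_x\|\varphi(x)-\psi(x)\|\le 2(1+\mu)e^{(1+\mu)/2}\Big(\|\varphi(x_0)-\psi(x_0)\|+\int\|f[\varphi](x)\|\,dx\Big),\qquad \mu=L\sup_x\|\varphi(x)\|^2 .
$$

The price is more boundary data than a well-posed problem needs. Such data are available in the validation setting of [7].

The proof measures the error through the Zakharov–Shabat transfer matrix of the window. Its evolution in terms of boundary values underlies the global relation of Fokas and Its [14], and its response to forcing goes back to Kaup [15]. Stability of inverse problems for self-adjoint Dirac systems was proved by Hryniv [16], and with explicit constants by Bessonov and Gubkin [17]. Our Lemma 2 treats the focusing system, with constants that involve only one of the two potentials. Its proof uses energy identities of the kind introduced for one-dimensional inverse problems in [18,19]. What is new is this explicit estimate and its combination with the unitary boundary evolution, which removes all dependence on the equation.

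Section II describes the model and the network and proves the bounds. Section III applies them to the three localized waves and compares the new loss with that of [7]. Section IV concludes.

## II. Model and method

The generalized NLS equation is

$$
i\psi_x+\alpha_2\Gamma_2-i\alpha_3\Gamma_3+\alpha_4\Gamma_4-i\alpha_5\Gamma_5=0,\tag{1}
$$

where $x$ is the propagation variable, the $\alpha_j$ are real, and

$$
\begin{aligned}
\Gamma_2&=\psi_{tt}+2|\psi|^2\psi,\qquad \Gamma_3=\psi_{ttt}+6|\psi|^2\psi_t,\\
\Gamma_4&=\psi_{tttt}+8|\psi|^2\psi_{tt}+6|\psi|^4\psi+4\psi|\psi_t|^2+6\psi_t^2\bar\psi+2\psi^2\bar\psi_{tt},\\
\Gamma_5&=\psi_{ttttt}+10|\psi|^2\psi_{ttt}+30|\psi|^4\psi_t+10\psi\psi_t\bar\psi_{tt}+10\psi\bar\psi_t\psi_{tt}+20\bar\psi\psi_t\psi_{tt}+10\psi_t^2\bar\psi_t .
\end{aligned}
$$

To treat all orders at once we use the recursion of the hierarchy [2]. For a function $q$, set $w_{-1}=0$, $p_{-1}=-\tfrac12$, $w_0=q$, $p_0=0$, and for $j\ge0$

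$$
w_{j+1}=i\partial_tw_j-2qp_j,\qquad p_{j+1}=\sum_{k=0}^{j}\big(p_kp_{j-k}+w_k\bar w_{j-k}\big).\tag{2}
$$

The first relation also holds for $j=-1$. The $p_j$ are real, and $w_j$ and $p_{j+1}$ are polynomials in the $t$-derivatives of $q,\bar q$ of order at most $j$. Substitution gives $w_1=iq_t$,

$$
\begin{aligned}
p_1&=|q|^2,& p_3&=|q_t|^2-2\,\mathrm{Re}(\bar qq_{tt})-3|q|^4,\\
p_2&=-2\,\mathrm{Im}(\bar qq_t),\quad& p_4&=2\,\mathrm{Im}(\bar qq_{ttt}-\bar q_tq_{tt}+6|q|^2\bar qq_t),
\end{aligned}
$$

and $w_j=i^j\Gamma_j$ for $j=2,\dots,5$. We consider, for any $n\ge2$ and any real $\beta_j$,

$$
f[\psi]:=i\psi_x-\sum_{j=2}^n\beta_jw_j[\psi]=0 .\tag{3}
$$

Equation (1) is the case $n=5$ with $(\beta_2,\dots,\beta_5)=(\alpha_2,-\alpha_3,-\alpha_4,\alpha_5)$. The leading coefficient may vanish.

The domain is $J\times[-L,L]$, where $J$ is a compact interval of length $X$ containing $x_0$. We call $\varphi$ *admissible* if $\varphi_x$ and $\partial_t^j\varphi$ for $0\le j<n$ are continuous, and $\partial_t^n\varphi$ is continuous apart from jumps across finitely many lines $t=\text{const}$.

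**The network.** As in [7], the network $\varphi=u+iv$ has tanh activations and takes $x$, $t$ and the coefficients as inputs. We change the data in the loss. With $e_j^\pm(x)=\partial_t^j(\varphi-\psi)(x,\pm L)$, let $\mathrm{Loss}=\mathrm{Loss}_I+\mathrm{Loss}_B+\mathrm{Loss}_D$, where

$$
\begin{aligned}
\mathrm{Loss}_I&=\|\varphi(x_0)-\psi(x_0)\|^2,\qquad \mathrm{Loss}_D=\int_J\|f[\varphi]\|^2dx,\\
\mathrm{Loss}_B&=\sum_\pm\sum_{j=0}^{n-1}\int_J\big(|e_j^\pm|^2+|\partial_xe_j^\pm|^2\big)dx .
\end{aligned}\tag{4}
$$

We call this the fully constrained theory-guided neural network (FCTgNN). Following [20], the boundary data can also be imposed exactly. Take $\varphi=H+(L^2-t^2)^n\mathcal N$, where $\mathcal N$ is a network and $H$ is the Hermite polynomial in $t$ that interpolates the data. Then

$$
\partial_t^j\varphi(x,\pm L)=\partial_t^j\psi(x,\pm L),\qquad 0\le j<n,\quad x\in J.\tag{5}
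$$

**The Lax pair.** For real $\lambda$ put

$$
Q[q]=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad U=\begin{pmatrix}-i\lambda&0\\0&i\lambda\end{pmatrix}+Q[q],\qquad V=\begin{pmatrix}iP&W\\-\bar W&-iP\end{pmatrix},
$$

$$
(P,W)=\sum_{m=2}^n\beta_m\sum_{j=-1}^{m-1}(2\lambda)^{m-1-j}(p_j,w_j).
$$

Both $U$ and $V$ are traceless and anti-Hermitian, and $V$ contains only $t$-derivatives of order less than $n$. The next lemma is standard. We include it to fix the normalization.

**Lemma 1.** *For every admissible $q$,*

$$
U_x-V_t+[U,V]=Q\big[-if[q]\big].\tag{6}
$$

*Proof.* We first show that $\partial_tp_j=2\,\mathrm{Im}(\bar qw_j)$. This holds for $j=-1,0$. Assume it up to $j$. By (2), $\partial_tw_k=-iw_{k+1}-2iqp_k$, so

$$
\partial_tp_{j+1}=2\sum_{k=0}^j\Big[2p_{j-k}\,\mathrm{Im}(\bar qw_k)-2p_k\,\mathrm{Im}(\bar qw_{j-k})+\mathrm{Im}(\bar w_{j-k}w_{k+1})\Big].
$$

The first two sums cancel. In the third, the terms $k$ and $j-1-k$ cancel for $k<j$. What remains is $2\,\mathrm{Im}(\bar qw_{j+1})$, as claimed.

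The $(1,1)$ entry on the left of (6) is $-iP_t+2i\,\mathrm{Im}(\bar qW)$, which therefore vanishes. The $(1,2)$ entry is $q_x-(W_t+2i\lambda W+2iqP)$. By (2) the bracket telescopes to $-i\sum_m\beta_mw_m$, so this entry equals $-if[q]$. The other entries follow because both sides are traceless and anti-Hermitian. ∎

**The transfer matrix.** For $q\in L^2(-L,L)$ let $\Psi_t=U\Psi$ with $\Psi(-L)=I$, and set $T[q](\lambda)=\Psi(L)\in SU(2)$. For matrix functions of $\lambda$ define

$$
\|Y\|_*^2=\frac1{2\pi}\int_{\mathbb R}\mathrm{tr}(Y^*Y)\,d\lambda,\qquad d(q_1,q_2)=\|T[q_1]-T[q_2]\|_* .
$$

This norm is unchanged when $Y$ is multiplied on either side by a unitary matrix depending on $\lambda$. For $\mu>0$ put

$$
\Lambda_+(\mu)=\sqrt\mu+\sqrt{1+\mu},\qquad \Lambda_-(\mu)=\sqrt{1+\mu}\;e^{(1+\mu)/2},\qquad K=\Lambda_+\Lambda_-\le2(1+\mu)e^{(1+\mu)/2}.
$$

**Lemma 2.** *Let $q_1,q_2\in L^2(-L,L)$ with $L\|q_1\|^2\le\mu$. Then $d(q_1,0)=\|q_1\|$ and*

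$$
\Lambda_-(\mu)^{-1}\|q_1-q_2\|\le d(q_1,q_2)\le\Lambda_+(\mu)\|q_1-q_2\|.\tag{7}
$$

*No bound on $q_2$ is required.*

*Proof.* Assume first that the potentials are smooth. The substitution $q(t)\to-q(-t)$ sends $T(\lambda)$ to $T(-\lambda)^*$, so it preserves $d$ and the norms. The two integrals $\int(L\mp t)|q_1|^2dt$ add up to $2L\|q_1\|^2$. After reflecting if necessary, we may thus assume $\int(L-t)|q_1|^2dt\le\mu$. Regard the potentials as functions of $\tau=t+L\in[0,2L]$. The assumption then reads

$$
\int_0^{2L}m(\tau)\,d\tau\le\mu,\qquad m(\tau)=\int_0^\tau|q_1|^2 .\tag{8}
$$

*Step 1: kernels.* For a potential $q$, let $A,B$ solve on $0\le s\le\tau\le2L$ the system

$$
A_\tau=qB,\qquad B_\tau+B_s=-\bar qA,\qquad A(\tau,\tau)=0,\qquad B(\tau,0)=-\bar q(\tau).
$$

Integration along characteristics turns this into a linear Volterra system, which has a smooth solution by successive approximation. Differentiating, and integrating by parts once in $s$, shows that the first column of $\Psi$ is

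$$
e^{-i\lambda\tau}\Big(1+\int_0^\tau A\,e^{2i\lambda s}ds,\ \int_0^\tau B\,e^{2i\lambda s}ds\Big)^{\mathsf T}.
$$

Let $\delta=q_1-q_2$, $a=A_1-A_2$, $b=B_1-B_2$ and $D(\tau)=\int_0^\tau(|a|^2+|b|^2)\,ds$. The two columns of a difference of $SU(2)$ matrices have equal length. Plancherel's theorem therefore gives $d(q_1,q_2)^2=D(2L)$.

*Step 2: an energy identity.* The differences satisfy

$$
a_\tau=q_2b+\delta B_1,\qquad b_\tau+b_s=-\bar q_2a-\bar\delta A_1,\qquad a(\tau,\tau)=0,\qquad b(\tau,0)=-\bar\delta(\tau).
$$

In $D'$ the two terms containing $q_2$ cancel. The term $|b(\tau,\tau)|^2$ from the moving endpoint cancels the upper boundary term of $-\int\partial_s|b|^2ds$. Hence

$$
D'=|\delta|^2+2\,\mathrm{Re}\int_0^\tau\big(\delta B_1\bar a-\bar\delta A_1\bar b\big)ds.\tag{9}
$$

Apply (9) to the pair $(0,q_1)$ in place of $(q_1,q_2)$. The integral then vanishes, and we obtain $\int_0^\tau(|A_1|^2+|B_1|^2)ds=m(\tau)$. In particular $d(q_1,0)=\|q_1\|$. Returning to the general pair, the Cauchy–Schwarz inequality gives

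$$
\big|D'-|\delta|^2\big|\le2|\delta|\sqrt{mD}.\tag{10}
$$

*Step 3: the two bounds.* Let $R=\max\sqrt D$. Integrating (10) and using (8) gives $R^2\le\|\delta\|^2+2R\sqrt\mu\,\|\delta\|$. Thus $R\le\Lambda_+\|\delta\|$, which is the upper bound.

For the lower bound use $2|\delta|\sqrt{mD}\le\theta|\delta|^2+mD/\theta$ with $\theta=\mu/(1+\mu)$. Then

$$
D'+(1+\mu^{-1})\,mD\ge\frac{|\delta|^2}{1+\mu}.
$$

The integrating factor lies between $1$ and $e^{1+\mu}$ by (8). Since $D(0)=0$, we get $e^{1+\mu}D(2L)\ge\|\delta\|^2/(1+\mu)$.

*Step 4: general potentials.* By Duhamel's formula and unitarity, $T[q](\lambda)$ is continuous in $q\in L^1$ for each $\lambda$. If smooth $q^k$ converge to $q$ in $L^2$, the upper bound and Fatou's lemma give $d(q^k,q)\to0$. All assertions pass to the limit. ∎

The derivative of $T$ at $q$ in a direction $r$ is

$$
T'[q]r=T[q]\int_{-L}^L\Psi^{-1}Q[r]\Psi\,dt .
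$$

Apply (7) to $q$ and $q+\sigma r$, divide by $\sigma$, and use Fatou's lemma as $\sigma\to0^+$. This gives

$$
\|T'[q]r\|_*\le\Lambda_+(\mu)\|r\|\qquad\text{if } L\|q\|^2\le\mu.\tag{11}
$$

**The error bounds.** Let $\psi$ be an admissible solution of (3). Let $V_\pm(x,\lambda)$ be its matrix $V$ at $t=\pm L$, and define $S_\pm$ by $\partial_xS_\pm=V_\pm S_\pm$, $S_\pm(x_0)=I$. These matrices are unitary and are determined by the boundary data. Hence

$$
\eta(x)=\big\|T[\varphi(x)]-S_+(x)\,T[\psi(x_0)]\,S_-(x)^{-1}\big\|_*
$$

depends only on the values of the network and on the initial and boundary data.

**Theorem 1.** *Let $n\ge2$, the real coefficients $\beta_j$ and the interval $J$ be arbitrary, and let $\psi$ be an admissible solution of (3).*

*(a) If $\varphi(x)\in L^2$ and $L\min(\|\varphi(x)\|^2,\|\psi(x)\|^2)\le\mu$, then*

$$
\Lambda_+(\mu)^{-1}\eta(x)\le\|\varphi(x)-\psi(x)\|\le\Lambda_-(\mu)\,\eta(x).
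$$

*(b) If $\varphi$ is admissible, satisfies (5), and $L\|\varphi(x)\|^2\le\mu$ on $J$, then*

$$
\sup_{x\in J}\|\varphi(x)-\psi(x)\|\le K(\mu)\,\varepsilon,\qquad \varepsilon:=\|\varphi(x_0)-\psi(x_0)\|+\int_J\|f[\varphi]\|\,dx.\tag{12}
$$

*(c) Suppose $\|\psi(x)\|\le M$ on $J$, and let $\mu_*=L(M+1)^2$. Then (12) holds with $\mu=\mu_*$ for every admissible $\varphi$ that satisfies (5) and $\Lambda_+(\mu_*)\varepsilon<1$.*

*Proof.* Let $q$ be admissible with the same boundary data as $\psi$. Then its matrix $V$ equals $V_\pm$ at $t=\pm L$. Put $Z=\Psi_x-V\Psi+\Psi V_-$. We have $Z(-L)=0$, and by (6)

$$
Z_t=UZ+Q\big[-if[q]\big]\Psi .
$$

Variation of constants gives $Z(L)=T'[q](-if[q])$, that is,

$$
\partial_xT[q]=V_+T[q]-T[q]V_-+T'[q]\big(-if[q]\big).\tag{13}
$$

For $q=\psi$ the last term vanishes, so $T[\psi(x)]=S_+T[\psi(x_0)]S_-^{-1}$. Thus $\eta(x)=d(\varphi(x),\psi(x))$. Since $d$ is symmetric, (a) follows from Lemma 2.

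For (b), let $Y=S_+^{-1}(T[\varphi]-T[\psi])S_-$. By (13),

$$
Y_x=S_+^{-1}\,T'[\varphi]\big(-if[\varphi]\big)\,S_- .
$$

Integrate from $x_0$ to $x$. Unitarity of $S_\pm$, Minkowski's inequality, (7) and (11) give

$$
\eta(x)=\|Y(x)\|_*\le\Lambda_+(\mu)\,\varepsilon.\tag{14}
$$

Together with (a), this proves (12).

For (c), note that $\|\varphi(x_0)\|\le M+\varepsilon<M+1$. Suppose that $\|\varphi(x_1)\|=M+1$ somewhere, and take $x_1$ nearest to $x_0$. Then (14) holds with $\mu_*$ between $x_0$ and $x_1$, so

$$
\|\varphi(x_1)\|=d(\varphi(x_1),0)\le\eta(x_1)+\|\psi(x_1)\|<1+M .
$$

This is a contradiction. Hence $L\|\varphi\|^2\le\mu_*$ on $J$, and (b) applies. ∎

The constant in (b) can be evaluated from the network alone, while that in (c) does not involve the network. We now allow the boundary data to be imposed only through the loss. Let $\Pi_G$ be the nearest-point projection of $\mathbb C$ onto the disc $|z|\le G$.

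**Theorem 2.** *Let $X\ge1$, and let $\psi$ be a smooth solution of (3) on $J\times[-L-1,L+1]$. Assume $|\partial_t^j\psi|\le G$ for $0\le j\le n$, and $|\beta_j|\le G$. There is $C=C(n,L,G)$ such that every smooth $\varphi$ on $J\times[-L,L]$ satisfies*

$$
\sup_{x\in J}\|\Pi_G\varphi(x)-\psi(x)\|^2\le C\,X\,\mathrm{Loss}.\tag{15}
$$

*If $X\,\mathrm{Loss}\le1/C$, the same bound holds without $\Pi_G$.*

*Proof.* All constants below depend only on $n,L,G$. Since $X\ge1$, the one-dimensional Sobolev inequality gives $\sup_J\sum_{\pm,j}|e_j^\pm|^2\le2\,\mathrm{Loss}_B$. Assume first that $X\,\mathrm{Loss}\le c_1\le\frac12$, so that $|e_j^\pm|\le1$.

Fix a smooth $\chi$ equal to $1$ near $0$ and to $0$ near $1$. Extend $\varphi$ to the strips $L\le\pm t\le L+1$ by

$$
\tilde\varphi=\psi+\chi(|t|-L)\sum_{j=0}^{n-1}e_j^\pm(x)\frac{(t\mp L)^j}{j!}.
$$

The extension is admissible on the wider window and satisfies (5) there. On the strips, $f[\tilde\varphi]=f[\tilde\varphi]-f[\psi]$. The $w_j$ are polynomials evaluated at bounded arguments, so

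$$
|f[\tilde\varphi]|\le C_1\sum_{j}\big(|e_j^\pm|+|\partial_xe_j^\pm|\big).
$$

By the Cauchy–Schwarz inequality in $x$ and the Sobolev bound at $x_0$, the quantity $\varepsilon$ for $\tilde\varphi$ is at most $C_2(X\,\mathrm{Loss})^{1/2}$. If $c_1$ is small enough, Theorem 1(c) applies on the wider window with $M=G\sqrt{2L+2}$. This proves the bound without $\Pi_G$. It also proves (15) in this case, because $\Pi_G$ is $1$-Lipschitz and fixes $\psi$.

If $X\,\mathrm{Loss}>c_1$, the left side of (15) is at most $8LG^2\le(8LG^2/c_1)\,X\,\mathrm{Loss}$. Take $C$ large enough to cover both cases, with $C\ge1/c_1$. ∎

## III. Certified soliton, rogue wave and breather solutions for the generalized NLS equation

We now take $n=5$ and the three families of [3] studied in [7], with amplitude parameter $c>0$. In each family the coefficients enter only through real quantities $y$, $t_0$ and $\vartheta$ that are linear in $x$. Their slopes are polynomials in the $\alpha_j$, given in [3], and their values are not needed. We check that the mass and the $t$-derivatives are bounded independently of $x$ and of the $\alpha_j$.

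### A. Soliton solution

The soliton is

$$
\psi_s=c\,\mathrm{sech}\big(c(t-t_0)\big)e^{i\vartheta}.
$$

It satisfies $\|\psi_s\|^2\le2c$, and its $t$-derivatives are bounded in terms of $c$ alone. This solution also shows that the exponential in $K$ cannot be removed.

**Proposition 1.** *There is $c_0>0$ with the following property. If $L\ge2$ and $\mu=2L$, any constant that can replace $K(\mu)$ in Theorem 1(b) is at least $c_0e^{\mu/4}$.*

*Proof.* Take the basic NLS equation $i\psi_x+\Gamma_2=0$ and $\psi=e^{ix}\mathrm{sech}\,t$. Differentiating $c\,e^{ic^2x}\mathrm{sech}(ct)$ at $c=1$ gives a solution of the linearized equation,

$$
\zeta=(1-t\tanh t+2ix)\,e^{ix}\mathrm{sech}\,t .
$$

Let $\chi(t)\in[0,1]$ be smooth, equal to $1$ for $|t|\le L-1$ and to $0$ near $\pm L$, with derivatives bounded independently of $L$. Put $\varphi=\psi+\sigma\chi\zeta$ with $\sigma>0$, and take $J=[0,X]$, $x_0=0$, $X=e^{L/2}$.

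Then (5) holds. Since $\|\psi\|^2=2\tanh L<2$, we have $L\|\varphi\|^2\le\mu$ for small $\sigma$. Moreover,

$$
f[\varphi]=\sigma(2\chi'\zeta_t+\chi''\zeta)+O(\sigma^2),\qquad \|2\chi'\zeta_t+\chi''\zeta\|\le C(L+x)e^{-L}.
$$

Hence $\varepsilon\le C'\sigma+O(\sigma^2)$ with an absolute constant $C'$. On the other hand, $\|\varphi(X)-\psi(X)\|\ge2\sigma X\|\mathrm{sech}\|_{L^2(-1,1)}\ge2\sigma X$. Letting $\sigma\to0$ gives the lower bound $2e^{L/2}/C'$. ∎

### B. Rogue wave solution

With $z=2c(t-t_0)$ and $\rho^2=1+y^2$, the rogue wave is

$$
\psi_r=c\Big(\frac{4(1+iy)}{\rho^2+z^2}-1\Big)e^{i\vartheta},\qquad |\psi_r|^2=c^2\Big(1+8\,\partial_z\frac{z}{\rho^2+z^2}\Big).
$$

Since $|z|/(\rho^2+z^2)\le\frac12$, integration gives $\|\psi_r\|^2\le2Lc^2+4c$. The $j$th $z$-derivative of $(1+iy)/(\rho^2+z^2)$ is $O(\rho^{-1-j})$ uniformly in $z$. As $\rho\ge1$, the $t$-derivatives are uniformly bounded.

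### C. Breather solution

Let $0<\kappa<2$, $\nu=\sqrt{4-\kappa^2}$, $z=\kappa c(t-t_0)$ and $E=2\cosh y-\nu\cos z$. The breather is

$$
\psi_b=c\Big(1-\frac{\kappa^2\cosh y+i\kappa\nu\sinh y}{E}\Big)e^{i\vartheta},\qquad |\psi_b|^2=c^2\Big(1+\kappa^2\,\partial_z\frac{\nu\sin z}{E}\Big).
$$

We have $|\nu\sin z|/E\le\nu/\sqrt{4\cosh^2y-\nu^2}\le\nu/\kappa$. Hence $\|\psi_b\|^2\le2Lc^2+2c\nu$. Dividing numerator and denominator by $\cosh y$ leaves a denominator of at least $2-\nu>0$. The $t$-derivatives are therefore bounded in terms of $c$ and $\kappa$.

Table I collects the values of $M$ for Theorem 1(c).

| Solution | $M^2$ |
|---|---|
| Soliton | $2c$ |
| Rogue wave | $2Lc^2+4c$ |
| Breather | $2Lc^2+2c\sqrt{4-\kappa^2}$ |

TABLE I. Bounds on $\|\psi(x)\|^2$, valid for all $x$ and all real $\alpha_2,\dots,\alpha_5$.

Thus, with exact boundary data, one constant serves each family for all coefficients, inside or outside the training range. With penalized data we obtain the following statement for the parametric problem of [7].

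**Corollary.** *Fix one of the three families, $L$, and $X\ge1$. Let $\langle\cdot\rangle$ denote the average over a compact set of coefficients, for example $\alpha_2=1$ and $(\alpha_3,\alpha_4,\alpha_5)\in[0,\frac12]^3$. There are constants $G$ and $C$, independent of $X$ and of the network, such that the MSE of $\Pi_G\varphi$ on $J\times[-L,L]$ satisfies*

$$
\langle\mathrm{MSE}\rangle\le C\,X\,\langle\mathrm{Loss}\rangle .
$$

*The infimum of $\langle\mathrm{Loss}\rangle$ over tanh networks is zero. Consequently the clipped predictions of every minimizing sequence converge to the exact family in mean square.*

*Proof.* The bounds above give a single $G$ for all the coefficients considered. Average (15) over $x$ and the coefficients. Networks with one hidden layer and a smooth non-polynomial activation are dense in $C^k$ on compact sets [21, Theorem 4.1]. The solution is smooth in $x$, $t$ and the coefficients, and (4) involves derivatives of total order at most five. So the loss can be made arbitrarily small. ∎

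### D. Comparison with the SCTgNN loss

For solitons and rogue waves, Ref. [7] uses the window $[-10,10]^2$ and prescribes values on $t=0$ and on $x=\pm10$. Let $\mathrm{Loss}^0$ be the integral form of the TgNN or SCTgNN loss with these data.

**Proposition 2.** *Let $\alpha_2=1$ and $\alpha_3=\alpha_4=\alpha_5=0$, and let $\psi$ be the soliton or the rogue wave.*

*(i) There are tanh networks with $\mathrm{Loss}^0\to0$ for which $\|\varphi(0)-\psi(0)\|$ tends to any prescribed positive number.*

*(ii) There are tanh networks with $\mathrm{Loss}^0\to0$ and $\mathrm{MSE}/\mathrm{Loss}^0\to\infty$.*

*Proof.* By density in $C^2$ it suffices to construct smooth $\varphi$. The two extra SCTgNN outputs can approximate the real and imaginary parts of $\varphi_t$.

(i) Take $g\in C_c^\infty(1,9)$ and

$$
\varphi-\psi=e^{-iN^2x}\big[e^{iNt}g(t-2Nx)-e^{-iNt}g(-t-2Nx)\big].
$$

This vanishes on $t=0$, and within the window it vanishes for $|x|>10/N$. Applying $i\partial_x+\partial_t^2$ to it replaces $g$ by $g''$. So $f[\varphi]$ is bounded uniformly in $N$ and supported in $|x|\le10/N$, which gives $\mathrm{Loss}^0=O(1/N)$. However, $\|\varphi(0)-\psi(0)\|^2=2\|g\|^2$.

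(ii) Take a real nonzero $\chi(x)\in C_c^\infty(-10,10)$, let $\Theta=Nt-N^2x$, and put

$$
\xi=\Big(\chi+\frac hN\Big)e^{i\Theta}+\frac{\psi^2\chi}{N^2}e^{-i\Theta},\qquad h=\frac i2\int_0^t\big(i\chi'+4|\psi|^2\chi\big)dt' .
$$

In the linearized expression $i\xi_x+\xi_{tt}+4|\psi|^2\xi+2\psi^2\bar\xi$, the order-one coefficient of $e^{i\Theta}$ is $i\chi'+2ih_t+4|\psi|^2\chi=0$. That of $e^{-i\Theta}$ is $2\psi^2\chi-2\psi^2\chi=0$. The expression is therefore $O(1/N)$. Since $\psi$ is even in $t$, the same holds for $\xi(x,-t)$.

Let $\varphi=\psi+[\xi(x,t)-\xi(x,-t)]/N$. It has the exact data, and $f[\varphi]=O(N^{-2})$. Hence $\mathrm{Loss}^0=O(N^{-4})$. But $|\varphi-\psi|^2=4N^{-2}\chi^2\sin^2Nt+O(N^{-3})$, so the MSE is of exact order $N^{-2}$. ∎

This does not contradict the errors measured in [7]. It shows that the loss used there cannot support a bound of the form (15).

## IV. Conclusion

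We have proved that the FCTgNN loss bounds the mean square error linearly for the NLS, Hirota, LPD and fifth-order equations, and for all higher equations of the hierarchy. With exact boundary data the constant is explicit and independent of the order, the coefficients and the propagation distance. Modulational instability does not affect it. Theorems 1 and 2 use no formula for the solution, so they also cover the higher-order solutions left for future work in [7].

The result has three limitations.

- It needs $n$ boundary traces at each end of the window.
- It concerns the loss as an integral. Quadrature errors must be added, as in [10]. We have trained no network and make no claim about the optimizer.
- The constant is large on wide windows. For $c=1$ and $L=10$, Table I gives $\mu=20$ for the soliton and $\mu=240$ for the rogue wave, and the latter is far too large for numerical use. If data are supplied on lines one unit apart, then $L\|\psi\|^2\le5/2$ on each strip for all three waves. There $\eta$ determines the error to within a factor $K(5/2)<38$.

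Proposition 1 shows that the optimal constant grows at least like $e^{\mu/4}$, against our $e^{\mu/2}$ up to a polynomial factor. Closing this gap remains open.

## References

[1] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[2] M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, Stud. Appl. Math. **53**, 249 (1974).

[3] A. Ankiewicz, D. J. Kedziora, A. Chowdury, U. Bandelow and N. Akhmediev, Phys. Rev. E **93**, 012206 (2016).

[4] C. Muñoz, arXiv:1608.08169.

[5] M. Haragus and D. Pelinovsky, arXiv:2112.14426.

[6] M. Raissi, P. Perdikaris and G. E. Karniadakis, J. Comput. Phys. **378**, 686 (2019).

[7] K. Thulasidharan, N. Sinthuja, N. Vishnu Priya and M. Senthilvelan, Commun. Theor. Phys. **76**, 115801 (2024); arXiv:2407.07415.

[8] *Data-driven solutions and parameter estimations for the integrable generalized fifth-order nonlinear Schrödinger equation based on physics-informed neural networks*, Eur. Phys. J. Spec. Top. (2025), doi:10.1140/epjs/s11734-025-01961-w.

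[9] J. Pu and Y. Chen, arXiv:2401.04982.

[10] G. Bai, U. Koley, S. Mishra and R. Molinaro, arXiv:2104.05584.

[11] M. Á. Alejo, L. Cossetti, L. Fanelli, C. Muñoz and N. Valenzuela, arXiv:2409.17938.

[12] R. Freire, C. Muñoz and N. Valenzuela, arXiv:2601.00779.

[13] B. Hillebrecht and B. Unger, arXiv:2210.03426 and arXiv:2508.07994.

[14] A. S. Fokas and A. R. Its, J. Phys. A **37**, 6091 (2004).

[15] D. J. Kaup, SIAM J. Appl. Math. **31**, 121 (1976).

[16] R. O. Hryniv, arXiv:1102.2942.

[17] R. V. Bessonov and P. V. Gubkin, arXiv:2505.00485.

[18] W. W. Symes, SIAM J. Math. Anal. **17**, 1400 (1986).

[19] J. Sylvester, D. Winebrenner and F. Gylys-Colwell, SIAM J. Appl. Math. **56**, 736 (1996).

[20] I. E. Lagaris, A. Likas and D. I. Fotiadis, IEEE Trans. Neural Netw. **9**, 987 (1998).

[21] A. Pinkus, Acta Numer. **8**, 143 (1999).
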